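\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\lambda}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the asymptotics of a KdV soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Girotti, Grava, Jenkins and McLaughlin proved that a KdV soliton gas with one spectral band approaches a cnoidal wave as $x\to-\infty$, and they determined its long-time behaviour in three regions. We prove these statements together, with the same error terms. Near the band we write the solution in terms of a Legendre or Laguerre polynomial and its function of the second kind. Replacing these by their leading asymptotics produces a function with the jump of the elliptic model, and one application of the residue theorem finishes the proof. The argument needs no lenses, Airy or Bessel parametrices, theta functions, global matrix parametrix or theory of singular integral operators.
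\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a family of solutions of the Korteweg--de Vries (KdV) equation
\[
u_t-6uu_x+u_{xxx}=0
\]
made of a continuum of solitons. They are among the primitive potentials of Dyachenko, Zakharov and Zakharov \cite{DZZ}. Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} identified them as limits of multi-soliton solutions and found their asymptotic behaviour. Such a solution vanishes on the far right and is periodic on the far left. At large times the two states are joined by the modulated wave of Gurevich and Pitaevskii \cite{GP}. Our purpose is to give a simpler proof of this asymptotic description.

\subsection{The soliton gas}

Let $0<\eta_1<\eta_2$, and let $r$ be positive on $[\eta_1,\eta_2]$ and analytic near this interval. Put
\[
\theta(\lb)=4t\lb^3-x\lb,\qquad w(\lb)=r(\lb)e^{2\theta(\lb)} .
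\]
The gas is defined by a Riemann--Hilbert problem for a row vector $Y=\begin{bmatrix}Y_1&Y_2\end{bmatrix}$. It is analytic off $\pm[\eta_1,\eta_2]$, has at most logarithmic singularities at the endpoints, and satisfies
\begin{equation}\label{RHP}
\begin{gathered}
Y_+=Y_-\begin{bmatrix}1&0\\-iw&1\end{bmatrix}\ \text{ on }(\eta_1,\eta_2),\qquad
Y(-\lb)=Y(\lb)\begin{bmatrix}0&1\\1&0\end{bmatrix},\\
Y(\lb)=\begin{bmatrix}1&1\end{bmatrix}+\OO(\lb^{-1})\quad\text{as }\lb\to\infty .
\end{gathered}
\end{equation}
On the real axis the subscripts $\pm$ denote limits from above and below. The symmetry fixes the jump on $(-\eta_2,-\eta_1)$. The potential is
\begin{equation}\label{udef}
u(x,t)=2\frac{\partial}{\partial x}\lim_{\lb\to\infty}\lb\,(Y_1(\lb)-1).
\end{equation}

In \cite{GGJM} this problem is treated by the steepest descent method of Deift and Zhou. Lenses are opened and a vector model problem is solved by theta functions, as in the study of step-like data in \cite{EGKT}. The vector solution is completed to a matrix with a pole at the origin. Bessel and Airy parametrices are matched to this matrix, the pole is shown to cancel, and a small norm expansion is differentiated in $x$. Later work on more general gases also proceeds by steepest descent, both analytically \cite{WZZ,YGW} and numerically \cite{BBT}.

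Some of these steps have been re-examined for step-like data. Egorova, Piorkowski and Teschl \cite{EPT} showed that a regular matrix solution of the model problem fails to exist at certain arbitrarily large times. Piorkowski and Teschl \cite{PT} recast the model as a scalar problem on a torus. The work closest to ours is that of Piorkowski \cite{P1}, who replaces the global matrix solution by local ones and compares the resolvents of two singular integral operators. Lenses, theta functions and the Airy parametrix remain in that proof. For orthogonal polynomials, he has also shown how a priori $L^p$ bounds can take the place of local parametrices \cite{P2}.

\subsection{Statement of the results}

For $0<\alpha<\eta_2$ let $K$ and $E$ be the complete elliptic integrals, and $\sn$ and $\dn$ the Jacobi functions, of modulus $m=\alpha/\eta_2$. Define
\begin{equation}\label{Xi}
\Xi(\alpha)=\frac{\alpha^2+\eta_2^2}{2}-\frac{\alpha^2(\eta_2^2-\alpha^2)}{\alpha^2-c},\qquad
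c=\eta_2^2\Big(1-\frac EK\Big),\qquad \xi_{\rm crit}=\Xi(\eta_1).
\end{equation}
The function $\Xi$ increases to $\eta_2^2$ as $\alpha\uparrow\eta_2$ (Lemma~\ref{lem:Xi}). There are three regions in the half-plane $t\ge0$.
\begin{itemize}
\item[(1)] For $x\ge4\eta_2^2t$ we show in Section~\ref{sec:scalar} that
\begin{equation}\label{decay}
|u(x,t)|\le Ce^{-2\eta_1(x-4\eta_2^2t)} .
\end{equation}
\item[(2)] In the \emph{sub-critical} sector $\mathcal S_0=\{t\ge0,\ x<4\xi_{\rm crit}t\}$ the solution is close to a periodic wave. Here we set $\alpha=\eta_1$.
\item[(3)] In the \emph{super-critical} sector $\mathcal S_1=\{t>0,\ \xi_{\rm crit}<x/4t<\eta_2^2\}$ the wave is modulated. Here $\alpha\in(\eta_1,\eta_2)$ solves the Whitham equation $\Xi(\alpha)=x/4t$.
\end{itemize}
In Section~\ref{sec:main} (Theorem~\ref{thm:main}) we prove, in both sectors at once, that
\begin{equation}\label{main}
u(x,t)=\eta_2^2-\alpha^2-2\eta_2^2\dn^2\big(\eta_2(X+\phi)+K\,\big|\,m\big)+\OO(T^{-1})
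\end{equation}
as $T=|x|+t\to\infty$, where
\[
X=x-2(\alpha^2+\eta_2^2)t,\qquad
\phi=-\frac1\pi\int_\alpha^{\eta_2}\frac{\log r(s)\dd s}{\sqrt{(s^2-\alpha^2)(\eta_2^2-s^2)}} .
\]
The error is uniform while $(x,t)/T$ stays in a compact subset of $\mathcal S_0$ or of $\mathcal S_1$. The case $t=0$ is the theorem of \cite[Section~3]{GGJM} on $x\to-\infty$. Along rays with $t>0$, \eqref{decay} and \eqref{main} are the long-time results of \cite[Sections~4--6]{GGJM}.

The proof compares $Y_2$ with an explicit elliptic model. Near the whole band $[\alpha,\eta_2]$, a change of variable turns the jump \eqref{RHP} into that of a classical orthogonal polynomial and its Cauchy transform. Hence $Y$ is a combination of these functions and their derivatives, with analytic coefficients. We keep the coefficients and replace the classical functions by their leading terms. The result has exactly the jump of the model. On a curve around the band it differs from $Y$ by $\OO(T^{-1})$ times the size of $Y$, so Cauchy's formula bounds the size and the error together. No asymptotic estimate is ever made on the band or near its endpoints.

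Several ingredients have precedents. Orthogonal polynomials model a newly born band of a random matrix in \cite{Mo,BLM}. The change of variable that matches two densities was used for $\beta$-ensembles by Shcherbina \cite{Sh}. Pairing a local solution of the true jump with a local solution of the model jump is an idea of \cite{P1}. Our model is a Szeg\H{o} function with one zero in the gap, in the manner of Widom \cite{W}. The last step resembles Nuttall's integral equation method for Pad\'e approximants \cite{N,Su}. Apart from elementary facts about elliptic functions, the proof quotes only Stirling's formula and the textbook identities for Legendre and Laguerre polynomials listed in Section~\ref{sec:poly}.

\section{Soliton gas as a scalar Riemann--Hilbert problem}\label{sec:scalar}

Write $y=Y_2$, so that $Y_1(\lb)=y(-\lb)$. Problem \eqref{RHP} says that $y$ is analytic off $[-\eta_2,-\eta_1]$, has at most logarithmic singularities, equals $1$ at infinity, and satisfies
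\begin{equation}\label{jump}
y_+(-s)-y_-(-s)=iw(s)y(s),\qquad \eta_1<s<\eta_2 .
\end{equation}
Appendix~\ref{app} contains the short proof that $y$ exists, is unique and is real on $[\eta_1,\eta_2]$, and that $u$ is continuous, with
\begin{equation}\label{trace}
u=-\frac2\pi\int_{\eta_1}^{\eta_2}s\,wy^2\dd s,\qquad
\int_{\eta_1}^{\eta_2}wy^2\dd s\le\int_{\eta_1}^{\eta_2}w\dd s .
\end{equation}

\begin{prop}
The bound \eqref{decay} holds for $t\ge0$ and $x\ge4\eta_2^2t$. For all $(x,t)$,
\begin{equation}\label{product}
y(\lb)y(-\lb)=1-\frac{u}{2\lb^2}+\OO(\lb^{-4}),\qquad\lb\to\infty .
\end{equation}
\end{prop}

\begin{proof}
In the stated region $\theta(s)\le-\eta_1(x-4\eta_2^2t)$ on $[\eta_1,\eta_2]$, so \eqref{trace} gives \eqref{decay}. By \eqref{jump} and the Plemelj formula,
\[
y(\lb)y(-\lb)=1+\frac1\pi\int_{\eta_1}^{\eta_2}\frac{s\,wy^2}{\lb^2-s^2}\dd s ,
\]
and \eqref{product} follows from \eqref{trace}.
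\end{proof}

As in the step-like problem \cite{P1}, formula \eqref{product} spares us from differentiating an error term.

\section{Behaviour of the potential in the sub-critical and super-critical sectors}\label{sec:main}

For $0<\alpha<\eta_2$ put
\[
\Sigma=[\alpha,\eta_2],\qquad\Omega=\C\setminus(\Sigma\cup-\Sigma),\qquad
R(\lb)=\sqrt{(\lb^2-\alpha^2)(\lb^2-\eta_2^2)},
\]
where $R$ is analytic in $\Omega$ and $R\sim\lb^2$ at infinity. Then $R$ is even, $R<0$ on $(-\alpha,\alpha)$, and $R_\pm(s)=-R_\pm(-s)=\pm i|R(s)|$ for $s\in\Sigma$. For an even polynomial $P$, comparison of jumps and Liouville's theorem give
\begin{equation}\label{cauchyR}
\int_\Sigma\frac{2s}{\lb^2-s^2}\,\frac{P(s)\dd s}{\pi|R(s)|}=\frac{P(\lb)}{R(\lb)}-\Big(\text{polynomial part of }\frac PR\text{ at }\infty\Big).
\end{equation}

\subsection{The $g$-function}

Up to normalization, we use the $g$-function of \cite{EGKT,GGJM}. It is built from the even polynomial
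\[
Q(\lb)=4tR\,(\lb R)'-X(\lb^2-c)=12t\lb^4-\big(x+6(\alpha^2+\eta_2^2)t\big)\lb^2+Q(0).
\]
The substitution $s=\alpha\sn z$ turns $\mathrm ds/|R|$ into $\mathrm dz/\eta_2$. It shows that $c$ is the mean of $s^2$ on $(0,\alpha)$ for the weight $1/|R|$; in particular $c<\alpha^2$. Since $\lb R$ vanishes at $0$ and $\alpha$, we get the first of the relations
\begin{equation}\label{Qfacts}
\int_0^\alpha\frac{Q\dd s}{|R|}=0,\qquad
\frac QR=\theta'+\OO(\lb^{-2}),\qquad
Q(\alpha)=(\alpha^2-c)\big(4t\,\Xi(\alpha)-x\big).
\end{equation}
The other two follow by expanding at infinity and by substituting $\lb=\alpha$.

\begin{lemma}\label{lem:Xi}
We have $\Xi'>0$ on $(0,\eta_2)$, and $\Xi(\alpha)\to\eta_2^2$ as $\alpha\uparrow\eta_2$.
\end{lemma}

\begin{proof}
If $t>0$ and $x=4t\,\Xi(\alpha)$, then $Q(\alpha)=0$, so
\begin{equation}\label{Qsoft}
Q=12t(\lb^2-\alpha^2)(\lb^2-\rho),\qquad\text{where}\quad\Xi(\alpha)=3\rho+\tfrac32(\alpha^2-\eta_2^2).
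\end{equation}
By \eqref{Qfacts}, $\rho$ is the mean of $s^2$ on $(0,\alpha)$ for the weight $\sqrt{(\alpha^2-s^2)/(\eta_2^2-s^2)}$. Lowering $\alpha$ multiplies this weight by a non-increasing function of $s$, which cannot raise the mean. Hence $\Xi'\ge3\alpha$. As $\alpha\uparrow\eta_2$ the weight tends to $1$ and $\rho\to\eta_2^2/3$.
\end{proof}

From now on $\kappa\in\{0,1\}$ is fixed, $(x,t)/T$ ranges over a compact subset of $\mathcal S_\kappa$, $T$ is large, and $\alpha$ is chosen as in the introduction. Estimates in $T$ are uniform on this set. We write $A\asymp B$ when $A/B$ lies between two positive constants.

By \eqref{Qfacts}, $Q(\alpha)>0$ if $\kappa=0$ and $Q(\alpha)=0$ if $\kappa=1$. Moreover $Q$ is a convex function of $\lb^2$ that is negative somewhere in $(0,\alpha)$. Therefore $Q>0$ on $(\alpha,\eta_2]$ and $Q'(\alpha)>0$. We may thus define a probability measure on $\Sigma$ by
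\[
\mathrm d\nu=\frac{Q\dd s}{\pi M|R|},\qquad M=\int_\Sigma\frac{Q\dd s}{\pi|R|} .
\]
The mass $M$ is positive, continuous and homogeneous of degree one in $(x,t)$, so $M\asymp T$. For $\lb\notin[-\eta_2,\eta_2]$ set
\[
g(\lb)=\int_\Sigma\log\frac{\lb-s}{\lb+s}\dd\nu(s),\qquad\varphi=g+\frac\theta M .
\]
These functions are odd and depend on $(x,t)$ only through $(x,t)/T$. Their real parts are continuous in $\C$.

\begin{lemma}\label{lem:g}
We have $\varphi_\pm(s)=\pm i\pi\nu([s,\eta_2])$ for $s\in\Sigma$. If $\kappa=1$, then $\Re\varphi<0$ on $(0,\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{cauchyR} and \eqref{Qfacts}, $\varphi'=Q/(MR)$. As $\Re\varphi(0)=0$, we have $M\Re\varphi(s)=-\int_0^sQ/|R|$ on $[0,\alpha]$. This vanishes at $\alpha$. If $\kappa=1$ it is negative on $(0,\alpha)$, because $Q$ changes sign once there, from $+$ to $-$, by \eqref{Qsoft}. On $\Sigma$ the derivative $\varphi'_\pm$ is imaginary, so $\Re\varphi=0$. The imaginary part is read off from the definition of $g$.
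\end{proof}

\subsection{The outer parametrix}

The elliptic model replaces \eqref{jump} by the two relations
\begin{equation}\label{model}
y_\pm(-s)=\pm iw(s)y_\pm(s),\qquad\alpha<s<\eta_2 .
\end{equation}
We construct a solution with a single zero $\mu$ in the gap $(-\alpha,\alpha)$. The position of this zero will produce the elliptic function in \eqref{main}.

Let $\ell(v)=\frac{\eta_2}\pi\int_\Sigma v\dd s/|R|$, so that $\ell(\log r)=-\eta_2\phi$. Take $P=1$ in \eqref{cauchyR}. Expansion at infinity gives $\ell(s)=\eta_2/2$ and $\ell(s^3)=\eta_2(\alpha^2+\eta_2^2)/4$, hence $\ell(2\theta)=-\eta_2X$. Integrating instead from $0$ to $\mu$ and taking real parts gives
\begin{equation}\label{abel}
\ell\Big(\log\Big|\frac{s+\mu}{s-\mu}\Big|\Big)=
\begin{cases}z,&\mu=\alpha\sn z,\ |z|\le K,\\ K,&\mu\in\Sigma .\end{cases}
\end{equation}
Integrate the second case against $\mathrm d\nu(\mu)$. Since $-\Re g=\theta/M$ on $\Sigma$, we find
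\begin{equation}\label{mass}
2KM=\ell(2\theta)=-\eta_2X .
\end{equation}
Now define $n\in\Z$, $z\in[-K,K)$ and $\mu$ by
\begin{equation}\label{phase}
-\eta_2(X+\phi)=2NK+z,\qquad N=n+\tfrac12,\qquad\mu=\alpha\sn z .
\end{equation}
Then $2K(M-N)=z+\eta_2\phi$. In particular $N=M+\OO(1)\asymp T$.

We may assume that $z\ne-K$, that is, $|\mu|<\alpha$. Indeed, along a ray in the $(x,t)$-plane $\alpha$ and $\phi$ are constant and $X$ is a nonzero multiple of $T$, so only isolated points are excluded. Our constants will not depend on $\mu$, and \eqref{main} extends to these points by continuity.

The function
\[
v(s)=\log r(s)+2\Big(1-\frac NM\Big)\theta(s)+\log\frac{s-\mu}{s+\mu}
\]
is real on $\Sigma$ and analytic near it. By \eqref{abel}--\eqref{phase}, $\ell(v)=0$. Also $\ell(|v|)=\OO(1)$, because the first two terms are bounded and the last has constant sign. Put
\[
\Lambda(\lb)=\frac{2\lb R(\lb)}\pi\int_\Sigma\frac{v(s)}{\lb^2-s^2}\frac{\mathrm ds}{|R(s)|},\qquad
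F=R^{-1/2}e^{Ng-\Lambda/2},
\]
where $R^{1/2}\sim\lb$ is odd and analytic off $[-\eta_2,\eta_2]$. Fix a neighbourhood $V$ of $[\eta_1,\eta_2]$ with compact closure in $\Re\lb>0$, such that $\log r$ is analytic near $\overline V$.

\begin{lemma}\label{lem:F}
The function $F$ is analytic and zero-free in $\Omega$, and has the following properties.
\begin{itemize}
\item[(a)] $F\sim1/\lb$ at infinity, and $F(\lb)F(-\lb)=-1/R(\lb)$.
\item[(b)] The function $(\lb-\mu)F$ satisfies \eqref{model}. For fixed $(x,t)$, $1/F=\OO(|R|^{1/2})$ near $\pm\Sigma$.
\item[(c)] For each $\delta>0$, $|wF^2|\asymp e^{2N\Re\varphi}$ on $\{\lb\in V:\dist(\lb,\Sigma)\ge\delta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
On $(-\alpha,\alpha)$ we have $\Im g_\pm=\pm\pi$ and $\arg R^{1/2}_\pm=\pm\pi/2$. Since $N-\frac12\in\Z$, $F$ has no jump there. The function $\Lambda$ is odd, and it vanishes at infinity because $\ell(v)=0$. This gives (a).

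By \eqref{cauchyR} with $P=1$, near $\Sigma$ we have
\[
\Lambda(\lb)-v(\lb)=\lb R(\lb)\int_\Sigma\frac{v(s)/s-v(\lb)/\lb}{\lb^2-s^2}\,\frac{2s\dd s}{\pi|R(s)|},
\]
which is $R$ times an analytic function. So $\Lambda$, like $g$, is bounded for fixed $(x,t)$, and $\Lambda_++\Lambda_-=2v$ on $\Sigma$. Together with $g_++g_-=-2\theta/M$ this gives
\[
F_+F_-=\frac{e^{-2N\theta/M-v}}{|R|}=\frac{s+\mu}{(s-\mu)\,w\,|R|}\qquad\text{on }\Sigma .
\]
By (a), $(-s-\mu)F_\pm(-s)=(s+\mu)/(R_\mp(s)F_\mp(s))=\pm iw(s)(s-\mu)F_\pm(s)$. This proves (b).

Finally, $wF^2=rR^{-1}\exp\big(2N\varphi+2(1-N/M)\theta-\Lambda\big)$. On the set in (c), $\Lambda=\OO(\ell(|v|))=\OO(1)$ and $(1-N/M)\theta=\OO(1)$.
\end{proof}

\subsection{The local model: Legendre and Laguerre polynomials}\label{sec:poly}

Let $P_n$ and $L_n$ be the Legendre and Laguerre polynomials. With $N=n+\frac12$, define
\[
\begin{array}{llll}
\kappa=0:\quad&J=[-1,1],\quad&\sigma=\zeta^2-1,\quad&p(\zeta)=\sqrt{2\pi N}\,P_n(\zeta),\\[3pt]
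\kappa=1:&J=(-\infty,1],&\sigma=\zeta-1,&p(\zeta)=\sqrt{4\pi N}\,e^{N(\zeta-1)}L_n\big(2N(1-\zeta)\big).
\end{array}
\]
A dot will stand for $\frac\sigma N\frac{\mathrm d}{\mathrm d\zeta}$. We use the following classical facts \cite[Chapters~IV and~V]{Sz}. The leading coefficients of $P_n$ and $L_n$ are $2^{-n}\binom{2n}n$ and $(-1)^n/n!$. The polynomial $e^{-\kappa N\zeta}p$ is orthogonal to lower degrees for the weight $e^{2\kappa N\zeta}$ on $J$, so its zeros lie in $J$. The norms and the differential equations read
\begin{equation}\label{ode}
\int_Jp^2\dd s=2\pi,\qquad
\ddot p=\Big(\zeta^2-1-\frac{(1-\kappa)\sigma}{4N^2}\Big)p .
\end{equation}
The function of the second kind is
\begin{equation}\label{q}
q(\zeta)=\frac1{2\pi}\int_J\frac{p(s)e^{\kappa N(s-\zeta)}}{\zeta-s}\dd s,\qquad\text{so that}\quad q_+-q_-=-ip\ \text{ on }J .
\end{equation}

Let $\beta=\sqrt{\zeta^2-1}\sim\zeta$, with cut $[-1,1]$, and set
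\[
\omega=\log(\zeta+\beta)+\kappa\beta,\qquad p_0=\beta^{-1/2}e^{N\omega},\qquad q_0=\frac1{\beta p_0}.
\]
Then $\omega'=(1+\kappa\zeta)/\beta=\beta/\sigma$. The function $p_0=(1+\zeta/\beta)^{1/2}(\zeta+\beta)^ne^{\kappa N\beta}$ is single-valued off $[-1,1]$. On $(-1,1)$ we have $p_{0+}p_{0-}=1/|\beta|$ and $\beta_\pm=\pm i|\beta|$, so
\begin{equation}\label{q0}
q_{0\mp}=\pm ip_{0\pm}.
\end{equation}
We need only the classical asymptotics away from $[-1,1]$, and we include the proof.

\begin{lemma}\label{lem:poly}
We have $q\dot p-p\dot q=2$. As $n\to\infty$, each of the ratios
\[
\frac p{p_0},\qquad\frac{\dot p}{\beta p_0},\qquad\frac q{q_0},\qquad-\frac{\dot q}{\beta q_0}
\]
equals $1+\OO(N^{-1})$ on compact subsets of $\C\setminus[-1,1]$. For $\kappa=1$ this includes both boundary values on $(-\infty,-1)$.
\end{lemma}

\begin{proof}
The zeros $\zeta_j$ of $p$ lie in $[-1,1]$. For $\kappa=1$ this is because $\sigma pp'$ vanishes at $-\infty$ and has derivative $\sigma p'^2+N^2(1+\zeta)p^2<0$ on $(-\infty,-1)$. Hence
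\[
h=\frac{\dot p}p=\sigma\Big(\kappa+\frac1N\sum_{j=1}^n\frac1{\zeta-\zeta_j}\Big)
\]
and $h'$ are locally bounded off $[-1,1]$, uniformly in $n$. By \eqref{ode},
\begin{equation}\label{riccati}
(h-\beta)(h+\beta)=-\sigma h'/N+\OO(N^{-2}).
\end{equation}
Every subsequential limit of $h$ has square $\beta^2$ and is non-negative on $(1,\infty)$, so $h\to\beta$ locally uniformly. Then \eqref{riccati} gives $h-\beta=\OO(N^{-1})$, and Cauchy's estimate gives $h'-\beta'=\OO(N^{-1})$. Using \eqref{riccati} again,
\[
h=\beta-\frac{\sigma\beta'}{2N\beta}+\OO(N^{-2})=\frac{\dot p_0}{p_0}+\OO(N^{-2}).
\]
Thus $\Pi=p/p_0$ satisfies $\zeta^2\Pi'/\Pi=\OO(N^{-1})$ on compact sets. As $\Pi$ is analytic and nonzero at infinity, the maximum principle extends this bound to a neighbourhood of infinity. Integration gives $\Pi=\Pi(\infty)(1+\OO(N^{-1}))$. The value $\Pi(\infty)$ is $\sqrt{\pi N}\,4^{-n}\binom{2n}n$ for $\kappa=0$ and $\sqrt{2\pi}\,N^Ne^{-N}/n!$ for $\kappa=1$. Both are $1+\OO(N^{-1})$ by Stirling's formula. This settles $p$ and $\dot p$.

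By orthogonality,
\[
G:=pq=\frac1{2\pi}\int_J\frac{p(s)^2}{\zeta-s}\dd s .
\]
The Wronskian $q\dot p-p\dot q=2hG-\dot G$ has no jump, by \eqref{q}. Its singularities at the finite endpoints of $J$ are at most logarithmic, since $\sigma$ vanishes there. It is therefore entire. For fixed $n$ we have $G\sim1/\zeta$ and $G'\sim-1/\zeta^2$ at infinity; when $\kappa=1$, rotate the ray $J$ slightly away from $\zeta$ to see this. So the Wronskian tends to $2$, and is identically $2$.

Finally, $G$ and $G'$ are locally bounded off $J$, uniformly in $n$, because $p^2\mathrm ds/2\pi$ is a probability measure. For $\kappa=1$ they are also locally bounded up to $(-\infty,-1)$. Indeed, $\omega'>0$ there and $\Re\omega(-1)=0$, so $\Re\omega<0$. Hence $p=\OO(1)$ in a disc around any such point, and the path of integration can be indented. Now $2hG-\dot G=2$ gives $G=1/\beta+\OO(N^{-1})$. The claims for $q=G/p$ and $\dot q=\dot G/p-hq$ follow.
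\end{proof}

\subsection{Changing the jump on the band}

Define an increasing map $\zeta$ of $\Sigma$ onto $[-1,1]$ by
\begin{equation}\label{transport}
\frac1\pi\int_{\zeta(\lb)}^1\frac{1+\kappa s}{\sqrt{1-s^2}}\dd s=\nu([\lb,\eta_2]).
\end{equation}
Both densities are positive and analytic in the interior. At corresponding endpoints each is a positive analytic function times the same power $\gamma$ of the distance: $\gamma=-\frac12$ on the right and $\gamma=\kappa-\frac12$ on the left. The mass counted from an endpoint, raised to the power $1/(1+\gamma)$, is then an analytic local coordinate on each side. Hence $\zeta$ is analytic near $\Sigma$, with $\zeta'>0$ on $\Sigma$. It also depends analytically on the direction $(x,t)/T$.

By compactness we can fix $\delta>0$ such that the convex set $U=\{\dist(\lb,\Sigma)<5\delta\}$ lies in $V$, and $\zeta$ is analytic with $\Re\zeta'>0$ on $U$. Then $\zeta$ is conformal on $U$ and preserves the sign of the imaginary part. We also require $5\delta<\eta_1$, and $5\delta<\alpha-\eta_1$ if $\kappa=1$. In both cases $\zeta^{-1}(J)=U\cap[\eta_1,\eta_2]$. By Lemma~\ref{lem:g} and \eqref{transport}, $\omega\circ\zeta$ and $\varphi$ have the same boundary values on $\Sigma$. Therefore
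\begin{equation}\label{match}
\omega\circ\zeta=\varphi\qquad\text{in }U\setminus\R .
\end{equation}

The quantity to be estimated is
\[
f=\frac yF,\qquad\|f\|=\sup_{\mathcal D\setminus\R}|f|,\qquad
\mathcal D=\big\{|\lb|\le2\eta_2:\ \dist(\lb,\Sigma\cup-\Sigma\cup\{-\eta_1\})\ge\delta\big\}.
\]
At this stage we know only that $\|f\|$ is finite for each $(x,t)$. The set $\mathcal D$ contains the ring $\mathcal A=\{\delta\le\dist(\lb,\Sigma)\le4\delta\}$ and its reflection $-\mathcal A$.

\begin{lemma}\label{lem:swap}
There is a function $\hat y$, analytic in $(U\cup-U)\cap\Omega$, that satisfies the model relations \eqref{model} and is $\OO(|R|^{-1/2})$ near $\pm\Sigma$ for fixed $(x,t)$. The quotient $\hat f=\hat y/F$ satisfies
\begin{equation}\label{swap}
|f-\hat f|\le C\|f\|/N\qquad\text{on }\mathcal A\cup-\mathcal A .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lb\in U$, and evaluate the functions of Section~\ref{sec:poly} at $\zeta(\lb)$. Put $\psi_1=w^{-1/2}y(-\lb)$ and $\psi_2=w^{1/2}y(\lb)$, where $w=w(\lb)$. Then $\psi_2$ is analytic, and \eqref{jump} reads $\psi_{1+}-\psi_{1-}=-i\psi_2$. The pairs $(q,p)$ and $(\dot q,\dot p)$ have the same jump on the same set. Hence
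\[
A=\tfrac12(\psi_1\dot p-\psi_2\dot q),\qquad B=\tfrac12(\psi_2q-\psi_1p)
\]
have no jump. Their singularities are at most logarithmic, so they are analytic in $U$. Since $q\dot p-p\dot q=2$,
\[
y(\lb)=w^{-1/2}(Ap+B\dot p),\qquad y(-\lb)=w^{1/2}(Aq+B\dot q).
\]
Define
\[
\hat y(\lb)=w^{-1/2}(A+\beta B)p_0,\qquad\hat y(-\lb)=w^{1/2}(A-\beta B)q_0 .
\]
The growth near $\pm\Sigma$ is that of $\beta^{-1/2}$. For $\alpha<s<\eta_2$, \eqref{q0} gives
\[
\hat y_\pm(-s)=w^{1/2}(A-\beta_\mp B)q_{0\mp}=\pm iw^{1/2}(A+\beta_\pm B)p_{0\pm}=\pm iw\,\hat y_\pm(s).
\]

On $\mathcal A$, \eqref{match} and parts (a) and (c) of Lemma~\ref{lem:F} give
\[
|p_0|\asymp|w^{1/2}F(\lb)|,\qquad|q_0|\asymp|w^{-1/2}F(-\lb)|,\qquad|p_0q_0|\asymp1 .
\]
So $|\psi_1|\le C\|f\||q_0|$ and $|\psi_2|\le C\|f\||p_0|$ there. The image $\zeta(\mathcal A)$ stays in a fixed compact subset of $\C\setminus[-1,1]$, and Lemma~\ref{lem:poly} yields $|A|+|B|\le C\|f\|$ on $\mathcal A$. By the same lemma,
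\[
(f-\hat f)(\lb)=\frac{A(p-p_0)+B(\dot p-\beta p_0)}{w^{1/2}F(\lb)},\qquad
(f-\hat f)(-\lb)=\frac{A(q-q_0)+B(\dot q+\beta q_0)}{w^{-1/2}F(-\lb)}
\]
are both $\OO(\|f\|/N)$.
\end{proof}

\subsection{Cauchy formula and determination of $u(x,t)$}

We use a Cauchy kernel for which the contributions of the two bands cancel. For $s,\lb\in\Omega$ let
\[
\Delta(s,\lb)=\frac{sR(s)+\lb R(\lb)}{s+\lb},\qquad
k(s,\lb)=\frac1{R(s)}\left[\frac{\Delta(s,\lb)}{s-\lb}-\frac{\Delta(s,\lb)-\Delta(\mu,\lb)}{s-\mu}\right].
\]
Since $\lb R(\lb)$ is odd, $\Delta$ is analytic in $\Omega^2$, and $\Delta(\lb,\lb)=R(\lb)$. So $k-1/(s-\lb)$ is analytic in $(s,\lb,\mu)\in\Omega^3$. For bounded $s$ and $\lb$ at distance at least $\delta$ from $\pm\Sigma$ we have
\begin{equation}\label{k1}
k(s,\lb)=\frac1{s-\lb}+\OO(1),\qquad\text{uniformly in }\mu\in(-\alpha,\alpha).
\end{equation}
For $|\mu|\le\alpha-\delta/2$ this follows by compactness. For the remaining $\mu$ the denominators $s-\mu$ and $\mu+\lb$ have modulus at least $\delta/2$. We also have
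\begin{equation}\label{k2}
(s-\mu)k(s,\lb)=\frac1{R(s)}\left[(\lb-\mu)\frac{sR(s)+\lb R(\lb)}{s^2-\lb^2}+\Delta(\mu,\lb)\right].
\end{equation}
This shows that $k=(\lb-\mu)s^{-2}+\OO(s^{-3})$ as $s\to\infty$. Since $R_\pm(-s)=-R_\pm(s)$, it also shows that each boundary value of $(s-\mu)k$ on $\Sigma\cup-\Sigma$ is an odd function of $s$.

\begin{theorem}\label{thm:main}
Let $r$ be positive on $[\eta_1,\eta_2]$ and analytic near it. Let $\alpha=\eta_1$ in $\mathcal S_0$, and let $\Xi(\alpha)=x/4t$ in $\mathcal S_1$. Then, as $T=|x|+t\to\infty$,
\[
u(x,t)=\eta_2^2-\alpha^2-2\eta_2^2\dn^2\Big(\eta_2\big(x-2(\alpha^2+\eta_2^2)t+\phi\big)+K\,\Big|\,\frac\alpha{\eta_2}\Big)+\OO(T^{-1}),
\]
uniformly for $(x,t)/T$ in compact subsets of $\mathcal S_0$ or of $\mathcal S_1$.
\end{theorem}

\begin{proof}
Fix $\lb\in\mathcal D\setminus\R$. Choose $d\in\{2\delta,4\delta\}$ so that the pair of closed curves
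\[
\Gamma=\{s:\dist(s,\Sigma\cup-\Sigma)=d\}
\]
is at distance at least $\delta$ from $\lb$. Orient $\Gamma$ counterclockwise, with its $+$ side on the left. Let $\tilde f=\hat f$ inside $\Gamma$ and $\tilde f=f$ outside. Then $\tilde f$ is analytic except on $\pm\Sigma$, on $\Gamma$ and on $L$, where $L=[-\alpha+d,-\eta_1]$ if $\kappa=1$ and $L=\emptyset$ if $\kappa=0$.

Apply the residue theorem to $s\mapsto\tilde f(s)k(s,\lb)$. Its only pole is at $\lb$, with residue $\tilde f(\lb)$. At infinity it equals $(\lb-\mu)/s+\OO(s^{-2})$. It is $\OO(1/|R|)$ near $\pm\Sigma$, and at most logarithmic at the free end of $L$.

The bands contribute nothing. Indeed, $\hat f/(s-\mu)$ is the quotient of $\hat y$ and $(s-\mu)F$, which both satisfy \eqref{model}. So each of its boundary values on $\Sigma\cup-\Sigma$ is even. By \eqref{k2}, each boundary value of $\tilde fk$ is odd, and has integral zero. We obtain
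\begin{equation}\label{cauchy}
\tilde f(\lb)=\lb-\mu+\frac1{2\pi i}\int_{\Gamma\cup L}\big(\tilde f_+(s)-\tilde f_-(s)\big)k(s,\lb)\dd s .
\end{equation}

By \eqref{swap} and \eqref{k1}, the integral over $\Gamma$ is $\OO(\|f\|/N)$, and so is $\tilde f(\lb)-f(\lb)$. On $L$, by \eqref{jump} and Lemma~\ref{lem:F}(a), the jump $j=f_+-f_-$ is given by
\[
j(-s)=-i(wRF^2f)(s),\qquad\eta_1\le s\le\alpha-d .
\]
In a fixed complex neighbourhood of $[\eta_1,\alpha-d]$, $f$ is analytic and bounded by $\|f\|$. There $wRF^2=\OO(e^{-c_0N})$ for some $c_0>0$, by Lemmas~\ref{lem:g} and~\ref{lem:F}(c). Thus $j$ and $j'$ are $\OO(e^{-c_0N}\|f\|)$ on $L$. The integral over $L$ obeys the same bound. To see this, use \eqref{k1} and subtract from $j$ its value at the point of $L$ nearest to $\lb$. The remaining integral $\int_L\mathrm ds/(s-\lb)$ is bounded, because $\lb$ is at distance at least $\delta$ from both ends of $L$.

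Since $\lb$ was arbitrary, we have proved
\[
\|f-(\lb-\mu)\|\le C\|f\|/N .
\]
As $\|f\|$ is finite and $\|\lb-\mu\|\le3\eta_2$, this gives $\|f\|\le6\eta_2$ once $N\ge2C$. Hence $\|f-(\lb-\mu)\|=\OO(N^{-1})$. By Lemma~\ref{lem:F}(a), on the circle $|\lb|=2\eta_2$,
\[
y(\lb)y(-\lb)=-\frac{f(\lb)f(-\lb)}{R(\lb)}=\frac{\lb^2-\mu^2}{R(\lb)}+\OO(N^{-1}).
\]
Comparing the Laurent coefficients of $\lb^{-2}$ and using \eqref{product}, we find
\[
u=2\mu^2-\alpha^2-\eta_2^2+\OO(N^{-1}).
\]
Finally $\mu^2=\eta_2^2(1-\dn^2z)$, and $-z=\eta_2(X+\phi)+K+2nK$ by \eqref{phase}. The theorem follows, since $\dn$ is even with period $2K$ and $N\asymp T$.
\end{proof}

\begin{remark}
In \cite{GGJM} the leading term is also written as
\[
\eta_2^2-\alpha^2-2\eta_2^2\frac EK-2\,\partial_x^2\log\vartheta_3(Z;iK'/K),\qquad Z=\frac{\eta_2(X+\phi)}{2K},
\]
where $K'=K(\sqrt{1-m^2})$. For constant $\alpha$ the two forms agree, by the classical identity $\partial_Z^2\log\vartheta_3=4K^2\big(\dn^2(2KZ+K)-E/K\big)$; see \cite{Law}. In $\mathcal S_1$ one may let $\partial_x$ act on $\alpha$ too. The formula $\partial_\alpha\log K=(\alpha^2-c)/(\alpha(\eta_2^2-\alpha^2))$ shows that $Q(\alpha)=0$ is equivalent to $\partial_\alpha(X/K)=0$. Since $\alpha$ is a smooth function of $x/t$, we get $Z_x=\eta_2/(2K)+\OO(t^{-1})$ and $Z_{xx}=\OO(t^{-1})$. The two forms then differ by $\OO(t^{-1})$.
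\end{remark}

\section{Conclusions}

The large-space limit and the two oscillatory long-time regimes of the soliton gas all follow from formula \eqref{cauchy}. They differ mainly in the choice of polynomial: Legendre when the left end of the band is pinned at $\eta_1$, and Laguerre when it moves. The degree of the polynomial and the phase of the wave are the quotient and the remainder in \eqref{phase}.

As in \cite{GGJM}, the estimate is not uniform near the rays $x/4t=\xi_{\rm crit}$ and $x/4t=\eta_2^2$, where no fixed $\delta$ is available. We have not treated these transitions, nor gases with several bands.

\appendix
\section{Solvability of the scalar problem}\label{app}

We use the positivity argument of Kay and Moses \cite{KM}, as does the appendix of \cite{GGJM}. By the Plemelj formula and Liouville's theorem, the problem for $y$ in Section~\ref{sec:scalar} is equivalent to
\begin{equation}\label{inteq}
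y(\lb)=1-\frac1{2\pi}\int_{\eta_1}^{\eta_2}\frac{w(s)y(s)}{s+\lb}\dd s .
\end{equation}
Let $\mathcal H$ be the operator on $L^2(\eta_1,\eta_2)$ with kernel $1/(2\pi(s+\lb))$. It is non-negative, because $1/(s+\lb)=\int_0^\infty e^{-s\tau}e^{-\lb\tau}\dd\tau$. On the interval, \eqref{inteq} reads $(w^{-1}+\mathcal H)\chi=1$ with $\chi=wy$. The operator $w^{-1}+\mathcal H$ is bounded below by a positive constant. So there is a unique solution $\chi$, which is real and smooth in $(x,t)$. Formula \eqref{inteq} then defines $y$ off $[-\eta_2,-\eta_1]$. Its density $wy$ is analytic, so the endpoint singularities are at most logarithmic.

By \eqref{udef} and \eqref{inteq}, $\pi u=\partial_x\langle1,(w^{-1}+\mathcal H)^{-1}1\rangle$. Since $\partial_xw^{-1}=2s\,w^{-1}$, this equals $-\langle\chi,2s\,w^{-1}\chi\rangle$, which is the identity in \eqref{trace}. Moreover,
\[
\int wy^2\le\langle\chi,(w^{-1}+\mathcal H)\chi\rangle=\int wy\le\Big(\int w\Big)^{1/2}\Big(\int wy^2\Big)^{1/2},
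\]
which gives the inequality in \eqref{trace}.

\end{document}
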